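\documentclass{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\adef}{adef}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Counting Module Generators for Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=G_1*\dots*G_n$ and let $M=\bigoplus_i M_i\otimes_{\Z G_i}\Z G$.
Gruenberg and Linnell expressed the number of generators of $M$ in
terms of the reductions of the $M_i$ modulo primes.  We give a short,
self-contained proof.  The upper bound is a single induction, which
also replaces the integral representation theory previously used for
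finite factors.  The lower bound, previously drawn from Bergman's
theory of coproducts, is a dimension count.  For infinite factors the
lower bound needs a hypothesis missing from the original statement.
We show that the formula is false without it, and that the original
applications are unaffected.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Write $d(G)$ for the least size of a generating set of a group $G$,
and $d_G(M)$ for the corresponding number for a $\Z G$-module $M$.
Two modules are of particular interest: the augmentation ideal
$\Delta G$, and the relation module $\overline R=R/R'$ of a finite
presentation $G=F/R$.  They determine the \emph{generation gap} and
the \emph{abelianised defect},
\[
\gap(G)=d(G)-d_G(\Delta G),\qquad \adef(F/R)=d_G(\overline R)-d(F).
\]
Gruenberg and Linnell \cite{GL} computed these numbers for many free
products by means of a general theorem on sums of induced modules.
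This note gives an elementary proof of that theorem, which is stated
in the next section.  Two of its consequences
\cite[Theorems 2.1 and 2.3]{GL} will show what it does.  In both, a
free product is presented by juxtaposing presentations of its factors.

\begin{Prop}\label{Pfinite}
Let $G=F/R$ be the free product of nontrivial finite groups
$G_i=F_i/R_i$, $1\le i\le n$, whose orders are pairwise coprime.  Then
\[
d_G(\Delta G)=n-1+\max_i d_{G_i}(\Delta G_i),\qquad
\adef(F/R)=\max_i\adef(F_i/R_i).
\]
\end{Prop}

\begin{Prop}\label{Pinfinite}
Let $G=F/R$ be the free product of the groups
$\langle x,c\mid x^{m_i},[x,c]\rangle$, where $m_1,\dots,m_n\ge2$ are
pairwise coprime.  Then $d_G(\overline R)=n+1$.
\end{Prop}

The presentations in Proposition \ref{Pinfinite}, like those of
Bridson and Tweedale \cite{BT}, were put forward as candidates for a
relation gap, meaning that $R$ needs more normal generators than
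$\overline R$ needs module generators.  Presentations with such a gap,
for different groups, have now been given by Bartholdi, Bridson,
Mikhailov and Nicholson \cite{BBMN}.

\section{Review and Overview}\label{Sreview}

We use right modules.  The letters $p,q$ denote primes, and ``almost
all'' means all but finitely many.  For a finitely generated
$\Z G$-module $M$, put $d_p(M)=d_G(M/pM)$.  One calls $M$ a
\emph{Swan module} if $d_G(M)=\max_p d_p(M)$.  We call $M$
\emph{$\Z$-finite} if it is finitely generated as an abelian group, as
is always the case when $G$ is finite.  We call it \emph{stable at $p$}
if
\[
d_p\bigl(M\oplus(\Z G)^r\bigr)=d_p(M)+r\qquad\text{for all }r\ge0.
\]

\begin{Def}\label{Dgood}
Let $M$ be finitely generated and let $e=\min_p d_p(M)$.  Then $M$ is
\emph{good} if
\begin{enumerate}[\normalfont(g1)]
\item $d_p(M)=e$ for almost all $p$;
\item for each finite set $\pi$ of primes there is an $e$-element
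subset $X$ of $M$ such that $N=M/X\Z G$ has finite exponent and
$d_p(N)\le d_p(M)-e+1$ for all $p$, with strict inequality for
$p\in\pi$.
\end{enumerate}
\end{Def}

Every module that is good in the sense of \cite[Definition 4.3]{GL} is
good in this sense.  Indeed, that definition includes (g1), and for
every sufficiently large $\pi$ it provides an $e$-element set $X$ such
that $N$ has finite exponent, $d_p(N)\le1$ for $p\notin\pi$, and $X$
extends to a smallest generating set modulo each $p\in\pi$.  Note also
that a finitely generated module of finite exponent is good, with
$X=\emptyset$.

\begin{Thm}\label{Tmain}
Let $G_1,\dots,G_n$ be subgroups of a group $G$, and let $M_i$ be a
$\Z G_i$-module that is good or $\Z$-finite.  Suppose that every $M_i$
is a Swan module, or that some $d_p(M_i)$ varies with $p$.  Put
\[
M=\bigoplus_{i=1}^n M_i\otimes_{\Z G_i}\Z G,\qquad
D=\max_p\sum_{i=1}^n d_p(M_i).
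\]
\begin{enumerate}[\normalfont(a)]
\item We have $d_G(M)\le D$.
\item If $G=G_1*\dots*G_n$ and the maximum is attained at a prime at
which all the $M_i$ are stable, then $d_G(M)=D$.  Stability is
automatic for $\Z$-finite modules, and so for finite factors $G_i$.
\end{enumerate}
\end{Thm}

Any $\Z G$-module generated by copies of the $M_i$ is an image of $M$.
So (a) contains the whole of \cite[Theorem 4.4]{GL}, the principal
result of that paper.  Part (b) is \cite[Theorem 4.6]{GL}, except that
stability is not mentioned there.  It has to be added: the Appendix
gives a counterexample to the unqualified statement, and shows that no
weaker condition on the individual modules will serve.

The proof in \cite{GL} has three parts.  The upper bound is obtained
by choosing a nested family of generating sets in each $M_i$ and then
filtering the resulting torsion quotients, prime by prime.  To apply
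it to finite groups, their modules are shown to be good, using Brauer
characters, the Noether--Deuring theorem, and an appendix on maximal
orders and automorphisms of lattices.  The lower bound is quoted from
Bergman's analysis of surjections between modules over a coproduct of
rings \cite[Theorem 2.3]{Bergman}.  The only later simplification we
know is that of Mannan \cite{Mannan}, who wrote down $n+1$ explicit
generators in the special case of Proposition \ref{Pinfinite}.

Here the first two parts become one induction on $D$
(Proposition \ref{Pupper}).  For the third, we enlarge the linear span
of a generating set one vector at a time, keeping track of an Euler
characteristic (Proposition \ref{Plower}).  Beyond linear algebra, the
proof uses only the Chinese remainder theorem, the Krull--Schmidt
theorem for finite modules, and normal forms in a free product.

The induction is modelled on the arguments of Forster \cite{Forster}
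and Swan \cite{Swan}.  The idea of steering the bad primes of one
summand away from those of the others is from \cite{GL}.  The basis of
words and the leading terms in Proposition \ref{Plower} are familiar
from Lewin \cite{Lewin} and Bergman \cite{Bergman}, and the
enlargement step is akin to Higman's linearisation trick
\cite{Higman}.

Theorem \ref{Tmain} is proved in \S\S\ref{Sprelim}--\ref{Smain}.
The applications follow in \S\S\ref{Sfinite}--\ref{Sinfinite}.

\section{Preliminaries}\label{Sprelim}

In this section $M$ is a finitely generated $\Z G$-module.  Both lemmas
are standard; compare \cite[Lemma 4.2]{GL} for the first.

\begin{Lem}\label{Lcrt}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item Given a finite set $\pi$ of primes, there is a sequence
$x_1,x_2,\dots$ in $M$ whose first $d_p(M)$ terms generate $M$ modulo
$p$, for every $p\in\pi$.
\item If $M$ has finite exponent, then $d_G(M)=\max_p d_p(M)$.
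\item If $M$ is $\Z$-finite, then a set that generates $M$ modulo one
prime does so modulo almost all primes.  In particular $M$ satisfies
\textup{(g1)}.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The map $M\to\prod_{p\in\pi}M/pM$ is onto, by the Chinese
remainder theorem.

(b) Let $mM=0$ with $m\ge1$, and apply (a) to the prime divisors of
$m$.  The quotient $Q$ of $M$ by the first $\max_p d_p(M)$ terms has
$Q=pQ$ for all $p\mid m$.  Hence $Q=mQ=0$.

(c) The quotient $Q$ of $M$ by such a set is a finitely generated
abelian group with $Q=qQ$ for some $q$.  It is therefore finite.
\end{proof}

\begin{Lem}\label{Lstable}
If $M/pM$ has a finite quotient $N$ with $d_G(N)=d_p(M)$, then $M$ is
stable at $p$.  In particular, $\Z$-finite modules are stable at every
prime.
\end{Lem}

\begin{proof}
Let $E$ be a finite quotient of $G$ through which the action on $N$
factors, and put $S=\F_pE$.  If $t=d_p(M\oplus(\Z G)^r)$, then $S^t$
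maps onto $N\oplus S^r$.  The preimage $K$ of $N$ satisfies
$K\oplus S^r\cong S^t$, so $K\cong S^{t-r}$ by the Krull--Schmidt
theorem.  Thus $t\ge d_p(M)+r$, and the reverse inequality is clear.
\end{proof}

\section{The Main Technical Results}\label{Smain}

We begin with the step of the induction.

\begin{Lem}\label{Lstep}
Let $M$ be a $\Z G$-module that is good or $\Z$-finite, but not of
finite exponent, and let $\pi$ be a finite set of primes.  Then there
is a nonempty finite subset $X$ of $M$ such that $N=M/X\Z G$ is good
or $\Z$-finite, and
\[
d_p(N)\le d_p(M)-|X|+1\qquad\text{for all }p.
\]
The inequality is strict for every $p\in\pi$, and for almost all $p$.
\end{Lem}

\begin{proof}
Let $e=d_q(M)$ be the least value of $d_p(M)$.  If $M$ is good, take
$X$ from (g2).  Then $N$ has finite exponent, so $N$ is good and
$X\ne\emptyset$.  For almost all $p$ we have $d_p(N)=0=d_p(M)-|X|$.

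If $M$ is $\Z$-finite, then $e\ge1$ because $M$ is infinite.  Apply
Lemma \ref{Lcrt}(a) to $\pi\cup\{q\}$, and take $X=\{x_1\}$.  The
displayed inequality now says only that $d_p(N)\le d_p(M)$.  It is
strict whenever the first $d_p(M)$ terms generate $M$ modulo $p$.  This
happens for $p\in\pi$ by construction, and for almost all $p$ by
Lemma \ref{Lcrt}(c) applied to $x_1,\dots,x_e$.
\end{proof}

\begin{Prop}\label{Pupper}
Let $G_i\le G$, let $M_i$ be a good or $\Z$-finite $\Z G_i$-module for
$1\le i\le n$, and put $M=\bigoplus_i M_i\otimes_{\Z G_i}\Z G$ and
$s_p=\sum_i d_p(M_i)$.  If $D$ is an integer such that $s_p\le D$ for
all $p$ and $s_p<D$ for almost all $p$, then $d_G(M)\le D$.
\end{Prop}

\begin{proof}
The hypothesis forces $D>0$, and we use induction on $D$.  If all the
$M_i$ have finite exponent, then so does $M$, and Lemma \ref{Lcrt}(b)
applies because $d_p(M)\le s_p$.

Suppose instead that $M_1$, say, does not have finite exponent.  Apply
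Lemma \ref{Lstep} to $M_1$ with $\pi=\{p\mid s_p=D\}$, and replace
$M_1$ by $M_1/X\Z G_1$.  For $p\in\pi$ the sum $s_p$ falls by at least
$|X|$.  For $p\notin\pi$ it was at most $D-1$; it falls by at least
$|X|-1$, and for almost all $p$ by at least $|X|$.  So the new family
satisfies the hypothesis with $D-|X|$ in place of $D$.  By induction
$d_G(M/X\Z G)\le D-|X|$, whence $d_G(M)\le D$.
\end{proof}

The lower bound is a Grushko theorem for modules.

\begin{Prop}\label{Plower}
Let $k$ be a field, let $G=G_1*\dots*G_n$, let $N_i$ be a finitely
generated $kG_i$-module, and put $N=\bigoplus_i N_i\otimes_{kG_i}kG$.
Then there are integers $r_i\ge0$ such that
\[
d_G(N)\ge\sum_{i=1}^n
\Bigl(d_{G_i}\bigl(N_i\oplus(kG_i)^{r_i}\bigr)-r_i\Bigr).
\]
\end{Prop}

\begin{proof}
For a finite-dimensional subspace $V$ of $N$, define
\[
\chi(V)=\sum_{i=1}^n d_{G_i}(VkG_i)-(n-1)\dim V.
\]
Start with the span $V$ of a smallest generating set of $N$, for which
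$\chi(V)\le\dim V\le d_G(N)$.  Suppose we adjoin to $V$ a new vector
$vg$, where $v\in V$ and $g\in G_j$.  Then $\dim V$ rises by one, the
$j$th term of the sum is unchanged, and each of the other $n-1$ terms
rises by at most one.  So $\chi$ does not increase.  The $G_j$ generate
$G$, so finitely many such moves bring any given element of $N$ into
$V$.  We may therefore arrange that
\[
\chi(V)\le d_G(N)\qquad\text{and}\qquad
N_i\subseteq VkG_i\quad\text{for all }i.
\]
It now suffices to find $r_i\ge0$ with $\sum_i r_i=(n-1)\dim V$ such
that $VkG_i$ maps onto $N_i\oplus(kG_i)^{r_i}$.

Choose a $k$-basis $B_j$ of each $N_j$.  Then $N$ has a $k$-basis
consisting of the \emph{words} $bg_1\cdots g_l$ with $l\ge0$, where
$b\in B_j$ for some $j$, and $g_1\cdots g_l$ is a reduced word in the
free product that does not begin in $G_j$.  Say that a word has
\emph{type $i$} if its last letter lies in $B_i$ or $G_i$.  Each word
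outside $B_i$ is uniquely $ug$, where $u$ is a word not of type $i$ and
$g\in G_i$.  Hence
\begin{equation}\label{Esplit}
N=N_i\oplus\bigoplus_{u\text{ not of type }i}u\,kG_i,
\qquad u\,kG_i\cong kG_i.
\end{equation}

Order the words totally, with shorter words first.  Gaussian
elimination gives a basis $\{v_w\mid w\in L\}$ of $V$, indexed by a set
$L$ of words, such that $v_w-w$ is a linear combination of words
preceding $w$.  Let $L_i$ consist of the words in $L$ not of type $i$,
and put $r_i=|L_i|$.  Every word has exactly one type, so
$\sum_i r_i=(n-1)\dim V$.

Let $\phi$ be the projection of \eqref{Esplit} onto
$N_i\oplus\bigoplus_{u\in L_i}u\,kG_i$.  If a word $ug$ as above
precedes $w$, then so does $u$.  For $w\in L_i$ it follows that
\[
\phi(v_w)-w\in N_i+\sum_{u\in L_i,\ u<w}u\,kG_i.
\]
Now $\phi(VkG_i)$ contains $N_i$, so by induction along the finite set
$L_i$ it contains every $w\in L_i$.  Thus $VkG_i$ maps onto
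$N_i\oplus(kG_i)^{r_i}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
(a) Each $M_i$ satisfies (g1).  So if some $d_p(M_i)$ varies with $p$,
then $\sum_i d_p(M_i)<D$ for almost all $p$, and
Proposition \ref{Pupper} applies.  Otherwise each $M_i$ is a Swan
module with $d_p(M_i)$ constant, and
$d_G(M)\le\sum_i d_{G_i}(M_i)=D$.

(b) At the given prime $p$, apply Proposition \ref{Plower} with
$k=\F_p$ and $N_i=M_i/pM_i$.  By stability it gives
$d_G(M)\ge d_p(M)\ge D$.  The last assertion is Lemma \ref{Lstable}.
\end{proof}

\section{Finite Free Factors}\label{Sfinite}

Let $G=F/R$ be the free product of groups $G_i=F_i/R_i$.  Then
\[
\Delta G\cong\bigoplus_i\Delta G_i\otimes_{\Z G_i}\Z G,\qquad
\overline R\cong\bigoplus_i\overline R_i\otimes_{\Z G_i}\Z G.
\]
The first isomorphism is in \cite[\S8.6]{Gr70}.  The second follows
from it and the relation sequences
$0\to\overline R_i\to(\Z G_i)^{d(F_i)}\to\Delta G_i\to0$.

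Assume that the $G_i$ are finite and nontrivial.  It is classical that
the augmentation ideal and the relation modules of a finite group are
Swan modules \cite[\S7]{Gr76}.  So Theorem \ref{Tmain} gives
\[
d_G(\Delta G)=\max_p\sum_i d_p(\Delta G_i),\qquad
d_G(\overline R)=\max_p\sum_i d_p(\overline R_i).
\]

\begin{proof}[Proof of Proposition \ref{Pfinite}]
If $p\nmid|G_i|$, then Maschke's theorem gives
\[
\F_pG_i\cong\F_p\oplus\Delta G_i/p\Delta G_i,\qquad
\overline R_i/p\overline R_i\cong\F_p\oplus(\F_pG_i)^{d(F_i)-1}.
\]
Hence $d_p(\Delta G_i)=1$ and $d_p(\overline R_i)=d(F_i)$, and by
Lemma \ref{Lcrt}(c) these are the least values.  The orders are
coprime, so at each prime at most one term of either sum exceeds its
least value.  The greatest excess of the $i$th term is
$d_{G_i}(\Delta G_i)-1$ in the first sum and $\adef(F_i/R_i)$ in the
second.
\end{proof}

\begin{Rem*}
We have not needed to know that $\Z$-finite modules are good, which
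for finite groups is the subject of the appendix to \cite{GL}.  It
follows by induction on $e=\min_p d_p(M)$.  If $e=0$, then $M$ is
finite.  Otherwise the proof of Lemma \ref{Lstep} gives an element $x$
such that factoring out $x\Z G$ lowers $d_p$ by one, except on a finite
set $\sigma$ of primes disjoint from $\pi$.  Apply (g2) to $M/x\Z G$
and $\pi\cup\sigma$, lift the resulting $e-1$ elements to $M$, and
adjoin $x$.
\end{Rem*}

\section{Infinite Free Factors}\label{Sinfinite}

We check that the two main families of modules in \cite[\S6]{GL}
satisfy all the hypotheses of Theorem \ref{Tmain}, including
stability.  The sets $X$ below are the ones chosen there.  For a finite
group $E$, write $\hat E=\sum_{g\in E}g$.

\begin{Prop}\label{Paug}
Let $E$ be a finite group of order $m$, put $t_p=d(E/E'E^p)$, and
assume that $d_p(\Delta E)=t_p$ for all $p\mid m$.  Let
$A=\langle a_1,\dots,a_e\rangle$ be a group with $A/A'\cong\Z^e$,
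$e\ge1$, and put $H=E\times A$.  Then $\Delta H$ is a good Swan module,
stable at every prime, and $d_p(\Delta H)=e+t_p$.
\end{Prop}

\begin{proof}
The trivial module $H/H'H^p$ is an image of $\Delta H$, so
$d_p(\Delta H)\ge e+t_p$.  Once equality is known, Lemma \ref{Lstable}
gives stability.  If $E=1$, then the $a_j-1$ generate $\Delta H$ and
everything follows.  So let $E\ne1$.

Let $\pi$ be any finite set of primes properly containing the set of
prime divisors of $m$.  By Lemma \ref{Lcrt}(a) there is $x\in\Delta E$
such that $T=\Delta E/x\Z E$ has $d_p(T)<d_p(\Delta E)$ for $p\in\pi$.
Since $d_p(\Delta E)=1$ when $p\nmid m$, the module $T$ is finite.  Put
\[
X=\{x+\hat E(a_1-1),\ a_2-1,\dots,a_e-1\},\qquad N=\Delta H/X\Z H.
\]
Then $N$ is generated by the images of $\Delta E$ and $a_1-1$.  In $N$
we have
\[
mx=0,\qquad m(a_1-1)=(m-\hat E)(a_1-1)-x,
\]
the former on multiplying the first element of $X$ by $m-\hat E$.  As
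$m-\hat E\in\Delta E$, it follows that $m^2|T|N=0$, and that
$d_p(N)\le d_p(T)\le1$ for $p\nmid m$.  Factoring $a_1-1$ out of $N$
also kills $x$, so $d_p(N)\le1+d_p(T)\le t_p$ for $p\mid m$.  Thus
$d_p(N)\le t_p$ for all $p\in\pi$.  Since $\pi$ may be arbitrarily
large, this proves that $d_p(\Delta H)=e+t_p$, together with (g1) and
(g2).  Finally $t_p$ varies with $p$, so $\Delta H$ is a Swan module by
Theorem \ref{Tmain}(a) with $n=1$.
\end{proof}

Any nontrivial finitely generated nilpotent group with torsion-free
abelianisation can serve as $A$.  Hence Theorem \ref{Tmain} yields
\cite[Theorem 6.5]{GL}, and with it \cite[Theorem 2.2]{GL}.

\begin{Prop}\label{Prel}
Let $H=F/R=\langle x,c\mid x^m,[x,c]\rangle$, where $m\ge2$.  Then
$\overline R$ is a good Swan module, stable at every prime.  Moreover
$d_p(\overline R)=2$ if $p\mid m$, and $d_p(\overline R)=1$ otherwise.
\end{Prop}

\begin{proof}
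Let $u,v\in\overline R$ be the images of $x^m$ and
$[x,c]=x^{-1}c^{-1}xc$, and let $E=\langle x\rangle\le H$.  Then
$u\hat E=mu$, while expanding $[x^m,c]$ gives $v\hat E=u(c-1)$.  So
$z=uc-mv$ satisfies $z\hat E=mu$.  Therefore $\overline R/z\Z H$ is
generated by $v$ and killed by $m^2$, which shows that
$d_p(\overline R)$ is at most the stated value.  On the other hand, by
Hopf's formula $\overline R$ has the trivial quotient
$R/[R,F]\cong\Z\oplus H_2(H)\cong\Z\oplus\Z/m$.  This gives the reverse
inequality and, by Lemma \ref{Lstable}, stability.  Now $X=\{z\}$
satisfies (g2) for every $\pi$, and $\overline R$ is a Swan module
because $u,v$ generate it.
\end{proof}

For a free product of such groups with arbitrary $m_1,\dots,m_n\ge2$,
Theorem \ref{Tmain} now gives
\[
d_G(\overline R)=n+\max_p|\{i : p\text{ divides }m_i\}|.
\]
Proposition \ref{Pinfinite} is the coprime case.

The one remaining use of the lower bound in \cite{GL} is its
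Proposition 6.14, on free products of $r$ of the groups in \cite{BT}.
Each factor is an HNN extension of $\Z/m\times\Z/m$, $m\ge2$, that
identifies the two cyclic factors.  The Mayer--Vietoris sequence gives
$H_2\cong\Z/m$, so again $R/[R,F]\cong\Z\oplus\Z/m$ for each factor.
The lower bound $r+1$ needed there follows from these trivial
quotients.

\section{Appendix}\label{Sapp}

We show that stability cannot be omitted from Theorem \ref{Tmain}(b).
The proof of \cite[Theorem 4.6]{GL} asserts that $d_p$ is additive over
free factors.  But Bergman's theorem allows free summands to be moved
from one factor to another, and what is left behind may be stably free
without being free.

The following module comes from Stafford's construction
\cite{Stafford}.  For its use with the Klein bottle group, and for the
polynomial $x^3-x-1$, see \cite{HM,MannanK}.  We include a proof
because we need the module to remain non-cyclic modulo every prime.

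\begin{Prop}\label{Pklein}
Let $K=\langle x,y\mid y^{-1}xy=x^{-1}\rangle$.  There is a
$\Z K$-module $P$ such that $P\oplus\Z K\cong(\Z K)^2$ and
$d_p(P)=d_K(P)=2$ for every $p$.
\end{Prop}

\begin{proof}
Identify $\Z K/(y-1)\Z K$ with $A=\Z[x^{\pm1}]$, on which $y$ acts as
the involution $a(x)\mapsto\bar a=a(x^{-1})$.  The element $f=x^3-x-1$
generates this module, since $-x^3\bar f-f=x(x+1)$ and
$1=x(x+1)(x-1)-f$.  Let $P$ be its annihilator in $\Z K$.  By
Schanuel's lemma $P\oplus\Z K\cong(y-1)\Z K\oplus\Z K\cong(\Z K)^2$, so
$d_K(P)\le2$.

Since $A$ is torsion-free, $P/pP$ is the annihilator in $\F_pK$ of
$f\in A/pA$.  It contains $y^2-1$ and $\bar f-yf$.  Suppose that it
equals $h\F_pK$, and regard $\F_pK$ as a skew Laurent polynomial ring
in $y$ over the domain $\F_p[x^{\pm1}]$.  Because $h$ divides $y^2-1$,
its highest and lowest coefficients are units.  Because $h$ divides
$\bar f-yf$, its highest and lowest degrees differ by at most one.  So
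$h=y^ia+y^{i+1}b$, where $a$ is a unit of $\F_p[x^{\pm1}]$ and $b$ is a
unit or zero.  As $h$ annihilates $f\ne0$, we find that $\bar f$ is a
unit multiple of $f$ modulo $p$.  This is impossible, since the
exponent sets $\{0,1,3\}$ and $\{0,-1,-3\}$ are not translates of one
another.
\end{proof}

Take $G_1=K$ and $M_1=P$, let $G_2$ be any group, and take
$M_2=\Z G_2$.  Each $M_i$ has $d_p(M_i)=d_{G_i}(M_i)$ for all $p$, so
it is a good Swan module, in the sense of \cite{GL} as well as ours.
For $G=G_1*G_2$ we have $D=3$, whereas
\[
M\cong(P\oplus\Z K)\otimes_{\Z K}\Z G\cong(\Z G)^2
\]
has two generators.  This contradicts \cite[Theorem 4.6]{GL} as stated.

In fact \emph{every} good module $M_1$ that is unstable at some prime
$p$ violates the formula, for a suitable good and stable partner
$M_2$.  Choose $r$ with $d_p(M_1\oplus(\Z G_1)^r)<d_p(M_1)+r$, let
$y_1,\dots,y_t$ generate $M_1$, and put $M_2=(\F_pG_2)^{r+t}$.  Then
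$M$ is induced from the $\Z G_1$-module
\[
L=M_1\oplus(\F_pG_1)^r\oplus(\F_pG_1)^t.
\]
Take fewer than $d_p(M_1)+r$ elements that generate the first two
summands modulo $p$.  Adjoin the elements $py_j+b_j$, where
$b_1,\dots,b_t$ is a basis of the third summand.  The quotient $Q$ of
$L$ by all these elements has $Q=pQ$ and $p^2Q=0$, so $Q=0$.  Hence
$d_G(M)<d_p(M_1)+d_p(M_2)\le D$.

\begin{thebibliography}{99}

\bibitem{BBMN}
L. Bartholdi, M. R. Bridson, R. Mikhailov and J. Nicholson,
\emph{Two-generator presentations with a relation gap},
arXiv:2610.23637 (2026).

\bibitem{Bergman}
G. M. Bergman, \emph{Modules over coproducts of rings},
Trans. Amer. Math. Soc. \textbf{200} (1974), 1--32.

\bibitem{BT}
M. R. Bridson and M. Tweedale, \emph{Deficiency and abelianized
deficiency of some virtually free groups},
Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 257--264.

\bibitem{Forster}
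O. Forster, \emph{\"Uber die Anzahl der Erzeugenden eines Ideals in
einem Noetherschen Ring}, Math. Z. \textbf{84} (1964), 80--87.

\bibitem{Gr70}
K. W. Gruenberg, \emph{Cohomological topics in group theory},
Lecture Notes in Math. 143, Springer, 1970.

\bibitem{Gr76}
K. W. Gruenberg, \emph{Relation modules of finite groups},
CBMS Regional Conf. Ser. in Math. 25, Amer. Math. Soc., 1976.

\bibitem{GL}
K. W. Gruenberg and P. A. Linnell, \emph{Generation gaps and
abelianized defects of free products}, J. Group Theory \textbf{11}
(2008), no.~5.  Statements and numbering are quoted from
arXiv:math/0701225, in the version dated 24 December 2007.

\bibitem{HM}
J. Harlander and A. Misseldine, \emph{On the $K$-theory and homotopy
theory of the Klein bottle group}, Homology Homotopy Appl. \textbf{13}
(2011), no.~2.

\bibitem{Higman}
G. Higman, \emph{The units of group-rings},
Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

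\bibitem{Lewin}
J. Lewin, \emph{Free modules over free algebras and free group
algebras: the Schreier technique},
Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\bibitem{Mannan}
W. H. Mannan, \emph{Explicit generators for the relation module in the
example of Gruenberg--Linnell}, arXiv:2308.12930.

\bibitem{MannanK}
W. H. Mannan, \emph{A fake Klein bottle with bubble},
arXiv:2308.11067.

\bibitem{Stafford}
J. T. Stafford, \emph{Stably free, projective right ideals},
Compositio Math. \textbf{54} (1985), 63--78.

\bibitem{Swan}
R. G. Swan, \emph{The number of generators of a module},
Math. Z. \textbf{102} (1967), 318--322.

\end{thebibliography}

\end{document}
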